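\documentclass[a4paper]{jpconf}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\define}[1]{{\bf #1}}

\newtheorem*{equivthm}{Equivalence Theorem}
\newtheorem*{pullthm}{Pullback Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}

\begin{document}
\title{Cartan's equivalence theorem without the soldering condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A connection and a symmetry breaking field form a Cartan connection only where
their coframe is invertible. I extend the correspondence between metrics and
Cartan connections to degeneracies of any rank and any finite order, in every
dimension and signature. A degenerate metric comes from a smooth torsion-free
connection and symmetry breaking field exactly when certain explicit functions
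of it are locally bounded. It then determines both up to gauge, and there is an
equivalent finite test. As an application, I show that Hamiltonian gravity on a
closed space, with a completely arbitrary lapse, describes only slices of one
ordinary spacetime. I also determine, in four dimensions, which degeneracies of
a Ricci-flat coframe are always removable.
\end{abstract}

Gravity can be described by a metric, or by a gauge field with broken symmetry.
Wise \cite{wise} traced the agreement between these descriptions to Cartan's
equivalence theorem: once a unit of length is chosen, metrics correspond exactly
to torsion-free Cartan connections modeled on a space of constant curvature
\cite{sharpe}.

This theorem has a hypothesis that the gauge theory does not enforce: {\em the
coframe must be invertible}. The actions of MacDowell and Mansouri \cite{mm} and
of Stelle and West \cite{sw} never invert it. Horowitz \cite{horowitz} observed
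that solutions of such first order theories can be pulled back along arbitrary
smooth maps, and used this to change the topology of space. Marolf \cite{marolf}
went on to study pullback as an equivalence of solutions. Two questions arise.
Which degenerate metrics come from smooth gauge fields? And are all degenerate
solutions, at least locally, pullbacks of ordinary spacetimes?

Geometers met the first question in the study of wave fronts. Building on work
of Kossowski \cite{kossowski} and on the case of surfaces \cite{hhnsuy}, Saji,
Umehara and Yamada \cite{suy} answered it for positive semidefinite metrics
whose determinant is the square of a function with simple zeros. The metric then
loses one rank along a smooth hypersurface. This is the strongest earlier answer
I know. Stoica \cite{stoica} allows any rank and signature, and his `semi-regular'
metrics have smooth curvature, but we shall see that no condition of this fixed
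order can produce a gauge field. In the holomorphic setting, Biswas and
Dumitrescu \cite{bd} study Cartan geometries with a degenerating coframe, taking
the gauge field as given.

Concretely, let $Y=G/H$ be an $n$-dimensional space of constant curvature
$\lambda$, where $H$ is the orthogonal group of a tangent space. Fixing the
metric of $Y$ fixes the unit of length. A \define{Cartan pair} $(A,y)$ on an
$n$-manifold $M$ is a smooth $G$ connection together with a smooth section of
the associated $Y$ bundle. The field $y$ breaks $G$ to $H$ and splits $A$ as
$\omega+e$. So a pair amounts to a rank $n$ vector bundle $E$ with a
nondegenerate inner product $\eta$, a metric connection $D=d+\omega$, and a
bundle map $e\colon TM\to E$, which need not be invertible. The curvature of $A$
consists of the \define{torsion} $De$ and of $F^{ab}=R^{ab}-\lambda\,e^a\wedge
e^b$, where $R$ is the curvature of $D$. The \define{metric} of the pair is
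$g=e^*\eta$. A semi-Riemannian manifold has the pair with $E=TM$, $e$ the
identity and $D$ the Levi-Civita connection.

Conversely, let $g$ be a smooth symmetric covariant 2-tensor. Say it has
\define{finite order} if at each point $p$ the function $\det g$ vanishes to
some finite order $m(p)\ge0$. On a connected manifold this includes every
analytic $g$ that is nondegenerate somewhere. The set $M_0$ where $g$ is
nondegenerate is then dense, and carries the Levi-Civita connection $\nabla$. In
a chart, define the \define{Koszul functions} of order $k$ on $M_0$ to be
\[
  g\bigl(\nabla_{i_1}\cdots\nabla_{i_a}\partial_i,\;
         \nabla_{j_1}\cdots\nabla_{j_b}\partial_j\bigr),\qquad a+b=k.
\]
Those of orders zero and one are the components of $g$ and the Christoffel
symbols of the first kind. Stoica's condition is in essence smoothness at order
two. Each Koszul function is a smooth function divided by a power of $\det g$,
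and each of its partial derivatives is a sum of two Koszul functions.

\begin{equivthm}
For a tensor $g$ of finite order on a connected manifold, the following are
equivalent:
\begin{itemize}
\item[\rm(a)] $g$ is the metric of a torsion-free Cartan pair;
\item[\rm(b)] each point has a chart in which every Koszul function is bounded;
\item[\rm(c)] each point $p$ has a chart in which the Koszul functions of order
at most $m(p)+1$ extend smoothly.
\end{itemize}
For each $\lambda$, the pair is then unique up to a unique isomorphism.
\end{equivthm}

The main step enlarges the module of vector fields by adjoining covariant
derivatives. This device comes from the work of G\'erard and Levelt \cite{gl} on
singular differential equations. Here the metric bounds how far the enlargement
can go.

\begin{proof}
Assume (a). On $M_0$, the map $e$ is an isometry taking $\nabla$ to $D$. The
Koszul functions are therefore inner products of the smooth sections
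$D_{i_1}\cdots D_{i_a}e(\partial_i)$. This gives (b) and (c) in every small
chart.

Now fix $p$ and put $m=m(p)$. A linear change of coordinates replaces Koszul
functions by constant combinations of others of the same order. So we may assume
$\partial_i^m\det g\neq0$ for every $i$, throughout a small box centered at $p$.
On each coordinate segment in the box, $\det g$ then has finitely many zeros,
all of finite order. In particular $M_0$ has full measure.

Assume (b). In one variable, a bounded quotient of smooth functions is smooth if
the denominator has only zeros of finite order. So each Koszul function is
smooth along each coordinate segment. Integration by parts along these segments
shows that its distributional first derivatives are its ordinary derivatives on
$M_0$, which are again sums of Koszul functions. By induction all its
distributional derivatives are bounded, so it extends smoothly. This proves (c).

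Assume (c). The first task is to find a frame for $E$ near $p$. Let $s=x^1$ and
$\O=\R[[s]]$, and take Taylor series along the $x^1$-axis. Then $g$ becomes a
nondegenerate bilinear form on $\R((s))^n$, and $\nabla_1$ a connection
preserving it. Define
\[
 L_k=\text{$\O$-span of }\{\nabla_1^j\partial_i : j\le k,\ 1\le i\le n\},
 \qquad L^\vee=\{v: g(v,L_0)\subset\O\}.
\]
Since $\det g$ has order $m$ in $s$, the real dimension of $L^\vee/L_0$ is $m$.
By (c),
\[
  L_0\subset L_1\subset\cdots\subset L_{m+1}\subset L^\vee ,
\]
so $L_k=L_{k+1}$ for some $k\le m$. Take the least such $k$ and put $L=L_k$.
This is a free $\O$-module of rank $n$, preserved by $\nabla_1$. By Nakayama's
lemma it has a basis $v_1,\dots,v_n$ chosen among the $\nabla_1^j\partial_i$
with $j\le k$.

Let $P_{ab}=g(v_a,v_b)$, and let $C$ be the matrix of $\nabla_1$ in this basis.
Then $P'=C^TP+PC$, so
\[
   (\det P)'/\det P=2\operatorname{tr}C\in\O .
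\]
The residue of the left side is the order of $\det P$, which is therefore zero.
Comparing the Gram determinants of $L_0$ and $L$ now gives
$m=2\dim_\R(L/L_0)\ge2k$.

Regard the $v_a$ again as vector fields on $M_0$. Since $2k\le m$, the functions
$P_{ab}$, $g(\partial_i,v_c)$ and $g(\nabla_iv_b,v_c)$ are Koszul functions of
order at most $m+1$, and extend smoothly. We have just shown that
$\det P(p)\ne0$. On a neighborhood $B$ of $p$ where $P$ is invertible, give
$E=B\times\R^n$ the inner product $P$, and set
\[
  e_i^a=P^{ac}\,g(\partial_i,v_c),\qquad
  \omega_i{}^a{}_b=P^{ac}\,g(\nabla_iv_b,v_c).
\]
These are smooth on $B$. On $B\cap M_0$ they are just the identity map of $TM$
and the connection $\nabla$, written in the frame $v_a$. So $D\eta=0$, $De=0$
and $e^*\eta=g$ hold on a dense set, hence on $B$. This proves (a) locally.

In any torsion-free pair with metric $g$, the sections $e(v_a)$ have the form
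$D_1^je(\partial_i)$, so they extend smoothly. Their Gram matrix is $P$, so they
form a frame near $p$. An isomorphism between two such pairs must equal
$e'e^{-1}$ on $M_0$. This map takes one smooth frame to the other, so it does
extend to an isomorphism. Uniqueness follows, and with it the local pairs glue
to a global one.
\end{proof}

Cartan's theorem is the case $m=0$, and the metrics of \cite{suy} have $m\le2$.
Torsion can be included at no cost. Prescribe a smooth tensor $T_{ijk}=-T_{jik}$,
and let $\nabla$ be the metric connection on $M_0$ whose torsion, with an index
lowered, is $T$. The same proof then characterizes the $(g,T)$ that come from
pairs, and so classifies all pairs whose metric has finite order.

The number $m+1$ cannot be lowered to $m$. For $g=s^mds^2$ with $m$ odd, the
Koszul functions of order $k$ are nonzero multiples of $s^{m-k}$, and first fail
to be smooth at order $m+1$.

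No fixed order suffices even for positive semidefinite metrics whose determinant
is a square. In polar coordinates on the plane, take
\[
   g=d\rho^2+b^2\rho^2d\theta^2,\qquad \rho=\rho(r),\quad b\notin\mathbb Z .
\]
Arbitrarily small circles about the origin have holonomy a rotation by $2\pi b$,
so there is no pair. For $\rho=r^{a+1}$ with $a$ a positive integer,
$\det g=(a+1)^2b^2r^{4a}$. Computing in the orthonormal polar frame shows that a
Koszul function of order $k$ is $r^{2(a-k-1)}$ times a polynomial. These are
smooth for all $k<a$.

Finite order is also needed. For $\rho=\exp(-1/r^2)$, {\em every} Koszul
function is smooth, and still there is no pair. Uniqueness can fail too: with
$\omega=0$, the coframes $\exp(-1/s^2)\,ds$ and
$\operatorname{sgn}(s)\exp(-1/s^2)\,ds$ give nonisomorphic pairs with the same
metric.

\vskip .5em

I now turn to the second question, and to Hamiltonian gravity. Take Lorentzian
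signature and $n\ge3$. Call a Cartan pair a \define{solution} if
\begin{equation}\label{eom}
  De=0,\qquad
  \epsilon_{abc\,a_4\dots a_n}F^{bc}\wedge e^{a_4}\wedge\cdots\wedge e^{a_n}=0.
\end{equation}
Where $e$ is invertible this is Einstein's equation
$\operatorname{Ric}=(n-1)\lambda g$. Every critical point of the
MacDowell--Mansouri action whose coframe is invertible on a dense set is a
solution. Critical points that degenerate on an open set may have torsion
\cite{ks}, and I consider only those that do not.

In the framework of Gielen and Wise \cite{gw,wise}, an observer field $\nu$
splits the coframe into a spatial coframe, a shift and a lapse $N$. The spatial
coframe can be invertible even when $N$ vanishes or changes sign. Such lapses
are needed if the Hamiltonian constraint is to generate all deformations of a
hypersurface \cite{hkt}. But they give no Lorentzian metric, so the uniqueness
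theorem for Einstein's equation does not apply to them.

I will use the theorem of Choquet-Bruhat and Geroch \cite{cbg,ringstrom}: smooth
spacelike data $(q,K)$ satisfying the constraints have a maximal globally
hyperbolic development, unique up to isometry. I will also use its analytic
counterpart, a consequence of the Cauchy--Kovalevskaya theorem (see e.g.\
\cite{dr}): analytic data satisfying the spacelike or timelike constraints are
locally induced on a hypersurface in an analytic Einstein spacetime.

\begin{pullthm}
If the image of the coframe of a smooth solution contains a spacelike hyperplane
at $p$, then near $p$ the solution is the pullback of a nondegenerate Einstein
spacetime along a smooth map. For analytic solutions, a timelike hyperplane also
suffices.
\end{pullthm}

Nothing is assumed about the shape of the degenerate set or the order of
degeneracy. The proof evolves the curvature by the Bianchi identity, as in
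Friedrich's reductions \cite{friedrich}, and constructs the map by Cartan's
rolling without slipping.

\begin{proof}
Choose coordinates $(t,x^i)$ centered at $p$ so that the $e_i=e(\partial_i)$
span the given hyperplane at $p$. Near $p$ they span a hyperplane of the same
type. Let $\nu$ be its unit normal and $q_{ij}=\eta(e_i,e_j)$, and write
\[
  \xi=e(\partial_t)=N\nu+\beta^ie_i,\qquad \zeta=\partial_t-\beta^i\partial_i .
\]
Use an orthonormal frame of $E$ that is parallel along the $t$-lines, so that
$\omega_t=0$.

{\em The Weyl tensor.} Define a smooth section $W$ of
$\Lambda^2E^*\otimes\Lambda^2E^*$ by requiring, for $u,v,w\perp\nu$,
\begin{gather*}
 W(e_i,e_j;\cdot,\cdot)=F_{ij},\qquad W(\nu,u;v,w)=W(v,w;\nu,u),\\
 \eta(\nu,\nu)\,W(\nu,u;\nu,v)=-q^{ij}W(e_i,u;e_j,v).
\end{gather*}
On each slice, $W$ is determined by the fields $e_i,\omega_i$ on that slice.
Where $N\ne0$ the Weyl tensor of the Einstein metric obeys these identities, so
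it equals $W$, and $F=e^*W$.

To get $F=e^*W$ at a point where $N=0$, we must show that
$\varphi=\iota_\zeta F$ vanishes there. For this step, use a basis of $E$ with
$\nu$ as its zeroth vector. Then $e^0=0$, and
$\varphi_{ab}=\varphi_{abm}e^m$ with $m\ge1$. Contracting the identity
$F^a{}_b\wedge e^b=0$ with $\zeta$ shows that $\varphi_{alm}$ is symmetric in
$l,m\ge1$. For $a\ge1$ it is also antisymmetric in $a,l$, hence zero. There
remains $\sigma^l{}_m=\varphi^{0l}{}_m$. Contracting the second equation of
\eqref{eom} with $\zeta$, for $a\ge1$, gives
$\sigma^l{}_m=\delta^l_m\operatorname{tr}\sigma$. Since $n\ge3$, this forces
$\sigma=0$.

{\em The evolution equations.} The $(t,i)$ components of $De=0$ and $F=e^*W$ are
\begin{equation}\label{ode}
  \partial_te_i=\partial_i\xi+\omega_i\xi,\qquad
  \partial_t\omega_i=W(\xi,e_i)+\lambda\,\xi\wedge e_i ,
\end{equation}
where $(u\wedge v)w=u\,\eta(v,w)-v\,\eta(u,w)$. I claim that also
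\begin{equation}\label{pde}
   Q\,D_\zeta W=N\,Q^jD_jW,
\end{equation}
where the matrices $Q,Q^j$ are fixed analytic functions of the $e_i$ and $Q$ is
invertible. In the spacelike case they can be taken symmetric, with $Q$ positive
definite.

Suppose first that $N\ne0$. The Bianchi identity and its contraction say that
$W$, as a 2-form in its first pair of indices, satisfies Maxwell's equations:
\[
  \nabla_{[a}W_{bc]}=0,\qquad \nabla^aW_{ab}=0 .
\]
The first expresses the tangential components of $\nabla_\nu W$ through the
$D_jW$, and the second does the same for the remaining components. Since
$D_\zeta=N\nabla_\nu$, this gives \eqref{pde} with $Q=1$.

In the spacelike case, use instead the following Maxwell equations, in the
chosen frame of $E$:
\[
  \nabla_0W_{0l}-\sum_{k\ge1}\nabla_kW_{kl}=0,\qquad
  \nabla_0W_{kl}-\nabla_kW_{0l}+\nabla_lW_{0k}=0\quad(1\le k<l).
\]
They have the form $S^a\nabla_aW=0$ with constant symmetric matrices $S^a$. With
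$\mathcal E=(W_{0l})$ and $\mathcal B=(W_{kl})_{k<l}$, the quadratic form of
$S^a\theta_a$ is
$\theta_0(|\mathcal E|^2+|\mathcal B|^2)
-2\langle\vec\theta\wedge\mathcal E,\mathcal B\rangle$.
It is definite for timelike $\theta$. Inserting
$\delta_a^b=-\nu_a\nu^b+q^{ij}e_{ia}e_j^b$ gives \eqref{pde} with $Q=S^a\nu_a$
and $Q^j=q^{ij}S^ae_{ia}$, up to an overall sign.

In the interior of $\{N=0\}$, both $e$ and $F$ are annihilated by $D$ and by
$\iota_\zeta$. So the flow of $\zeta$, lifted by parallel transport, preserves
$e$ and $F$. It also takes slices to slices. It therefore preserves $W$, and
$D_\zeta W=0$. Thus \eqref{pde} holds on a dense set, hence everywhere.

{\em The map.} On $\Sigma=\{t=0\}$, put $K_{ij}=\eta(D_i\nu,e_j)$. Since the
torsion vanishes, $K$ is symmetric, and $D$ is given on
$E|_\Sigma=T\Sigma\oplus\R\nu$ by the Gauss--Weingarten formulas for $(q,K)$. By
the Gauss--Codazzi equations, the restriction of \eqref{eom} to $\Sigma$ says
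that $(q,K)$ satisfies the constraints. So near $p$ we can embed $\Sigma$ in an
Einstein spacetime $\hat M$ inducing these data. This identifies $E|_\Sigma$
with $T\hat M|_\Sigma$, respecting inner products, connections and coframes.

Let $f(0,x)$ be this embedding, and $u(0,x)\colon\R^n\to T\hat M$ the frame
corresponding to our frame of $E$. Extend them to small $t$ by the ordinary
differential equations
\begin{equation}\label{roll}
   \partial_tf=u\,\xi,\qquad \hat\nabla_tu=0 .
\end{equation}
The pullback along $f$ of the pair of $\hat M$ is a solution. In the frame $u$
it has $\omega_t=0$ and the same $\xi$ as our solution. At $t=0$ it has the same
$e_i$ and $\omega_i$, hence the same $W$.

So the two triples $(e_i,\omega_i,W)$ satisfy the same system
\eqref{ode}--\eqref{pde}, with the same initial values. Here $\xi$ is a given
function, and $N$ and $\beta$ are functions of $\xi$ and the $e_i$. In the
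spacelike case the system is quasilinear symmetric hyperbolic, whatever the
value of $N$. The difference of the triples then satisfies a linear homogeneous
symmetric hyperbolic system, and vanishes near $\Sigma$ by the standard local
energy estimate. In the analytic case, the system determines all
$t$-derivatives at $t=0$, so again the triples agree.
\end{proof}

Together, the two theorems give a test for coordinate singularities. Let $g$
have finite order, be a Lorentzian Einstein metric on $M_0$, and be positive
definite on a hyperplane at $p$. Then near $p$ it is the pullback of a smooth
Einstein metric if and only if its Koszul functions are locally bounded.

When space is closed, the result is global. It gives the exact translation
between connection dynamics and geometrodynamics suggested in \cite{wise}, for
every lapse.

\begin{cor}
Let $\Sigma$ be closed and connected, and $I$ an open interval containing $0$.
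Let $(q,K,N,\beta)$ be a smooth solution of the vacuum ADM constraint and
evolution equations on $I\times\Sigma$, with $q$ Riemannian and no condition on
$N$. Let $\hat M$ be the maximal globally hyperbolic development of the data at
$t=0$. Then there is a smooth family of embeddings $f_t\colon\Sigma\to\hat M$
onto Cauchy surfaces, inducing $(q,K)$, with velocity $N\nu+df_t(\beta)$.
\end{cor}

\begin{proof}
Put $E=T\Sigma\oplus\R\nu$ over $I\times\Sigma$, and $\zeta=\partial_t-\beta$.
Define $D$ along the slices by the Gauss--Weingarten formulas, and for $X$
tangent to the slices set
\[
 e(X)=X,\quad e(\zeta)=N\nu,\quad D_\zeta\nu=\operatorname{grad}N,\quad
 D_\zeta X=[\zeta,X]+NK^\sharp X+(XN)\nu .
\]
This connection is metric because $\mathcal L_\zeta q=2NK$, and it is
torsion-free by construction. Where $N\ne0$, the ADM equations are Einstein's
equation. In the interior of $\{N=0\}$ they give
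$\mathcal L_\zeta q=\mathcal L_\zeta K=0$. There the pair is locally pulled back
from a slice, on which \eqref{eom} reduces to the constraints. By density, the
pair is a solution.

Equation \eqref{roll} does not depend on the choice of frame along a slice. So
by compactness the preceding proof applies along the whole slice at any time
$t_0$. For $t$ near $t_0$ it gives spacelike embeddings $f_t$ into the maximal
development of the data at $t_0$. A closed connected spacelike hypersurface in a
globally hyperbolic spacetime is a Cauchy surface \cite{bily,galloway}. So this
spacetime is also the maximal development of the data at each nearby $t$. Any
compact subinterval of $I$ is covered by finitely many such intervals.
Uniqueness of maximal developments identifies the successive spacetimes, and
uniqueness for \eqref{roll} makes the maps agree on the overlaps.
\end{proof}

The corollary does not assert that a solution exists for every prescribed lapse.
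It says that no smooth path generated by the constraints can lead from one
spacetime to a different one.

In the Pullback Theorem, a spacelike hyperplane is the same thing as an observer
whose space is nondegenerate. No weaker condition on the image of the coframe
will do.

\begin{prop}
Let $n=4$ and $\lambda=0$, and let $V\subset\R^{3,1}$ be a subspace containing
no spacelike hyperplane. There is a smooth solution, with $e$ invertible on a
dense set and $e(T_pM)=V$, that is not the pullback of an Einstein spacetime on
any neighborhood of $p$. Unless $V$ is a timelike hyperplane, it can be chosen
analytic.
\end{prop}

\begin{proof}
Write $\R^{3,1}=\operatorname{span}(k,l)\oplus\mathbb C$, with $k,l$ null and
$\eta(k,l)=1$. In coordinates $(s,v,z)$, with $h(z)$ harmonic, take
\[
   e=k\,(dv+h\,ds)+c(s)\,l\,ds+dz,\qquad \omega=(k\wedge\nabla h)\,ds .
\]
The torsion is $k\,(dh\wedge ds+ds\wedge dh)=0$. Where $c\ne0$, putting
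$du=c\,ds$ gives the vacuum pp-wave $2\,du\,dv+2(h/c)\,du^2+|dz|^2$. Its Weyl
tensor has components $\pm(\Hess h)/c$ in our frame.

For $c=s$ and $h=\operatorname{Re}z^2$, the image of $e$ at the origin is the
null hyperplane $k^\perp$. For $c=1$ and $h=\operatorname{Re}z^{3/2}$,
substitute $z=w^2$. The fields become polynomial in $w$ and $\bar w$, and the
image at the origin is the timelike plane $\operatorname{span}(k,l)$. In both
cases $W$ is unbounded near the origin, whereas in a pullback it would be
bounded.

Any $V$ as in the statement, other than a timelike hyperplane, lies in one of
these two images after a Lorentz transformation. Choose linear coordinates in
which some of the axes span $e^{-1}(V)$, and pull back along the map that cubes
the other coordinates. The image becomes $V$, and $W$ stays unbounded.

For a timelike hyperplane, I fold a static metric along a boundary across which
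it cannot be extended. Use cylindrical coordinates $(\rho,\phi,z)$ on $\R^3$,
let $\varepsilon$ be the unit vector along the axis, and put
\[
   U(x)=\int_0^\infty\frac{\mu(b)\,db}{|bx+\varepsilon|},\qquad
   \mu(b)=\exp(-b^{1/4})\sin(b^{1/4}).
\]
Here $\mu$ is Stieltjes' density, all of whose moments vanish. The function $U$
is harmonic off the closed negative axis and unbounded near it, so it vanishes
on no open set. On the cone $z\ge-\rho$ the denominator is at least $1/\sqrt2$.
So $U$ and $U_\rho/\rho$ are smooth on this cone. Their derivatives at the
origin are multiples of moments, and all vanish. Weyl's static vacuum metric
with potential $U$ \cite{exact} is
\begin{gather*}
 g=-\exp(2U)\,dt^2+\exp(-2U)\bigl(\exp(2\gamma)(d\rho^2+dz^2)+\rho^2d\phi^2\bigr),\\
 \gamma(x)=\rho^2\int_0^1\tau\,
   \bigl(U_\rho^2-U_z^2+2zU_zU_\rho/\rho\bigr)(\tau x)\,d\tau .
\end{gather*}
It is smooth on the cone and agrees with the Minkowski metric to infinite order
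at $x=0$. Multiply the difference by a cutoff that is homogeneous of degree zero
in $x$, supported in the cone, and equal to $1$ for $z\ge-\rho/2$. This gives a
smooth metric near the origin, equal to $g$ on $\Omega=\{z>-\rho^2\}$. Pull its
pair back along the fold $z=s^2-\rho^2$. The result is a solution whose image at
the origin is a timelike hyperplane.

Suppose it were the pullback of a Ricci-flat $\hat M$. The half $s>0$ gives a
local isometry $\iota\colon\Omega\to\hat M$ near the origin. Its differential is
the isomorphism of pairs, so is continuous and invertible up to
$\partial\Omega$. The equation
$\partial^2\iota=\Gamma\,\partial\iota-\hat\Gamma(\iota)\,\partial\iota\,\partial\iota$
then makes $\iota$ smooth up to $\partial\Omega$. So $\iota$ extends to a local
diffeomorphism, and $g|_\Omega$ has a smooth Ricci-flat extension past the
origin.

Ionescu and Klainerman \cite[Theorem 1.2]{ik} proved the following. In a smooth
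Ricci-flat manifold, a Killing field on $\{\psi<0\}$ extends past a boundary
point if, at that point, $d\psi\ne0$ and $\Hess\psi$ is negative on all nonzero
null vectors tangent to the boundary. This applies to $\psi=-z-\rho^2$ at the
origin. So $\partial_t$ extends to a timelike Killing field $Z$. By M\"uller zum
Hagen's theorem \cite{mzh}, a vacuum metric with a timelike Killing field is
analytic in suitable smooth coordinates, and hence so is $g(Z,Z)+1$. On $\Omega$
this function is $1-\exp(2U)$, which vanishes to infinite order at the origin
but on no open set. This is a contradiction.
\end{proof}

The analytic examples also exist in MacDowell--Mansouri gravity itself. Write
$\R^{4,1}=\operatorname{span}(k,l)\oplus\R^3$, and let $x$ range over the unit
sphere of $\R^3$ near its north pole $\varepsilon$. With
$z=(x_1+ix_2)/(|x|+x_3)$, put
\[
  y=vk+x,\qquad A=(k\wedge\nabla h+c\,l\wedge\varepsilon)\,ds,\qquad
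  h=(\alpha|x|+x_3)\operatorname{Re}z^\alpha .
\]
As a function on $\R^3$, $h$ is harmonic and homogeneous of degree one. The
curvature $(k\wedge d\nabla h)\wedge ds$ annihilates $y$ by Euler's identity, so
there is no torsion. The coframe $dy+Ay$ is invertible where $c\ne0$. There $F$
has frame components $\pm(\Hess h)/(cx_3)$, with Ricci contraction proportional
to $\Delta h=0$. The choices $c=s$, $\alpha=2$ and $c=1$, $\alpha=3/2$, $z=w^2$
give the same two images as before, again with unbounded Weyl tensor. I have not
constructed the smooth timelike example for $\lambda\ne0$.

\vskip .5em

Broken symmetry thus remains implicit in a metric well past the point where the
metric degenerates. As long as the degeneracy has finite order, the metric
decides whether a connection and a symmetry breaking field exist, and determines
them if they do. In vacuum, a single observer with a nondegenerate space is then
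enough to recover an ordinary spacetime locally.

\end{document}
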